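\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\scal#1#2{\langle #1, #2\rangle}
\def\R#1{\mathbb{R}^{#1}}
\newcommand\Kill{\mathcal{K}}
\newcommand\Ball{\mathcal{B}}
\newcommand\Jac{\mathcal{J}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The flattest harmonic cubics]{The flattest harmonic cubics:\\ dimensions three and four, and gaps above the Cartan bound}
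\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A50, 15A69; Secondary 17A30, 33C55}
\keywords{Harmonic cubic, Chebyshev ratio, Lawson cubic, Kolmogorov criterion, rank-one approximation, Jordan nil algebra}

\begin{document}

\begin{abstract}
Let $\kappa_n$ be the least value of $\|p\|_\infty^2/\|p\|_2^2$ over harmonic cubic forms on the unit sphere of $\R n$. Tkachev proved that $\kappa_n\ge\frac{n+4}3$, with equality exactly for $n=2,5,8,14,26$. He conjectured that $\kappa_3=\frac{35}9$ and $\kappa_4=\frac{32}9$, with $x_1x_2x_3$ and the Lawson cubic as the only minimizers. We prove this conjecture. The proof also shows that the best rank-one approximation ratio of real symmetric $4\times4\times4$ tensors is $1/\sqrt{10}$. Moreover, we improve the lower bound in every dimension in which it is not attained: $\kappa_n\ge\frac{(n+2)(n+4)}{3(n+1)}$ for $n\not\equiv2\pmod3$, and $\kappa_n\ge(1+\delta)\frac{n+4}3$ for all $n\ne2,5,8,14,26$, where $\delta>0$ is an absolute constant.
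\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
A polynomial of least deviation has to reach its extreme value many times. For harmonic cubics on the sphere this principle was recently explored by Tkachev \cite{T}. He identified the flattest cubics in five dimensions, where they solve the eikonal equation, and found strict local minimizers in dimensions three and four.

In this paper we apply the principle to an unknown global minimizer. Its maximum points carry a positive measure whose moments can be computed. These moments give a better lower bound, and in dimension four they force so many maximum points that the cubic can be recognized.

\subsection{The Chebyshev ratio}
Let $n\ge2$, let $S$ be the unit sphere of $\R n$, and let $\sigma$ be its invariant probability measure. Following \cite{T}, put
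$$
R(p)=\frac{\|p\|_\infty^2}{\|p\|_2^2},\qquad \kappa_n=\min\{R(p):\ p\ne0\text{ a harmonic cubic form on }\R n\},
$$
where the norms are those of $C(S)$ and $L^2(\sigma)$. Write $p(x)=\sum T_{ijk}x_ix_jx_k$ with $T$ symmetric, and let $\|p\|_B=(\sum T_{ijk}^2)^{1/2}$ be the Bombieri norm. For harmonic $p$,
\begin{equation}\label{bombieri}
R(p)=\frac{n(n+2)(n+4)}6\cdot\frac{\|p\|_\infty^2}{\|p\|_B^2},
\end{equation}
see \cite[Sec.~6]{T}. Theorem~A of \cite{T} states that
\begin{equation}\label{cartan}
\kappa_n\ge\frac{n+4}3,\qquad\text{with equality if and only if } n\in\{2,5,8,14,26\}.
\end{equation}
The extremal forms are $\re z^3$ and Cartan's isoparametric cubics, so we call \eqref{cartan} the \emph{Cartan bound}.

\emph{Context.} The minimum of $\|p\|_\infty/\|p\|_B$ over all cubic forms is the best rank-one approximation ratio of symmetric $3$-tensors. Agrachev, Kozhasov and Uschmajew \cite[Thm.~1.2]{AKU} proved the sharp inequality
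\begin{equation}\label{aku}
\|p\|_B^2\le7\|p\|_\infty^2\qquad\text{for every cubic form on }\R3.
\end{equation}
The corresponding problem on $\R4$ is recorded as open in \cite[Sec.~6]{T}. The bounds obtained in \cite{T} for the harmonic problem are $\frac52\le\kappa_3\le\frac{35}9$ and $\frac83\le\kappa_4\le\frac{32}9$.

For large $n$ only the constant in \eqref{cartan} can be improved. Indeed, a trilinear form on $(\R k)^3$ is a harmonic cubic on $\R n$ for $n\ge3k$, so the estimate for random trilinear forms in \cite[Thm.~1.1]{KT} gives $\kappa_n=O(n)$.

\subsection{Main results}
Our first theorem proves the conjecture of \cite[Sec.~6]{T}, including its uniqueness statement.

\begin{theoremA}[Dimensions three and four; Sections~\ref{sec:seven} and~\ref{sec:low}]\leavevmode
\begin{enumerate}
\item[(i)] $\kappa_3=\frac{35}9$. Up to orthogonal transformations and scaling, the only minimizer is $x_1x_2x_3$.
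\item[(ii)] $\kappa_4=\frac{32}9$. Up to orthogonal transformations and scaling, the only minimizer is the Lawson cubic $\re(zw^2)$ on $\mathbb C^2$.
\item[(iii)] Every cubic form on $\R4$, harmonic or not, satisfies $\|p\|_B^2\le10\|p\|_\infty^2$, and the constant is sharp.
\end{enumerate}
\end{theoremA}

One ingredient of the proof works in higher dimensions too. The Hessian of a Cartan cubic at a maximum point has two eigenvalues on the tangent space, and harmonicity fixes their multiplicities. If $n\not\equiv2\pmod3$, these multiplicities would not be integers. This causes a definite loss.

\begin{theoremB}[An arithmetic gap; Section~\ref{sec:arith}]
If $n\not\equiv2\pmod3$, then
$$
\kappa_n\ \ge\ \frac{(n+2)(n+4)}{3(n+1)}.
$$
\end{theoremB}

For $n=3d+1$ with $d\in\{2,4,8\}$, the polar Hsiang cubic of type $(d+1,2d)$ has $R=\frac{n(n+4)}{3(n-1)}$ by \cite[Thm.~D]{T}. In these dimensions Theorem~B therefore determines $\kappa_n$ up to the factor $1+\frac2{(n-1)(n+2)}$, see Table~\ref{tab}.

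\begin{table}[ht]\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|c|c}
$n$ & Cartan bound & Theorem B & upper bound\\\hline
$7$ & $\frac{11}3\approx3.667$ & $\frac{33}8=4.125$ & $\frac{77}{18}\approx4.278$\\
$13$ & $\frac{17}3\approx5.667$ & $\frac{85}{14}\approx6.071$ & $\frac{221}{36}\approx6.139$\\
$25$ & $\frac{29}3\approx9.667$ & $\frac{261}{26}\approx10.038$ & $\frac{725}{72}\approx10.069$
\end{tabular}
\medskip
\caption{Bounds for $\kappa_n$.}\label{tab}
\end{table}

Theorem~B has the same leading term $n/3$ as \eqref{cartan}. Our last theorem shows that this term is not optimal either.

\begin{theoremC}[A uniform gap; Section~\ref{sec:uniform}]
There is an absolute constant $\delta>0$ such that
$$
\kappa_n\ \ge\ (1+\delta)\,\frac{n+4}3\qquad\text{for all }n\notin\{2,5,8,14,26\}.
$$
\end{theoremC}

\subsection{What is proved and what remains open}
With Theorem~A, $\kappa_n$ is known for $n=2,3,4,5,8,14,26$. We do not determine it in any other dimension, and we do not compute $\delta$. Apart from standard tools, the proofs use \eqref{cartan}, \eqref{aku}, Banach's theorem \eqref{banach} and, for Theorem~C, Zel'manov's Theorem~\ref{the:zel}.

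\emph{Sources of the method.} Proposition~\ref{pro:kolm} is a penalized version of the optimality conditions in \cite{AKU} and \cite[Thm.~C]{T}; the latter also contains moment identities for Hsiang cubics. We count maximum points by the linear programming method of \cite{DGS}. The uniqueness of a cubic threefold with seven general double points is classical, see \cite{BO}. Netzer \cite{N} recently used maximum points of cubics on $\R4$ to construct determinantal representations: he obtains a quaternionic one from five points. In Section~\ref{sec:seven} we obtain a real one from seven.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains pointwise estimates, and Section~\ref{sec:kolm} constructs the measure on the maximum set. Theorem~B is deduced in Section~\ref{sec:arith}. Section~\ref{sec:seven} treats cubics with seven maximum points, and Section~\ref{sec:low} completes the proof of Theorem~A. Theorem~C is proved in Section~\ref{sec:uniform}. Open problems follow in Section~\ref{sec:open}.

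\subsection{Notation}
\begin{tabbing}
\hspace{28mm}\=\kill
$\Ball_n$\> the set of all cubic forms $p$ on $\R n$ with $\|p\|_\infty\le1$\\
$E(p)$\> the set $\{e\in S:\ p(e)=1\}$, for $p\in\Ball_n$\\
$\scal pq_B$\> the inner product of the Bombieri norm\\
$|A|$, $\|A\|_1$\> the Frobenius norm and the trace norm of a matrix\\
$I$\> the identity matrix
\end{tabbing}

\section{Preliminaries on cubic forms}\label{sec:prelim}

\subsection{The algebra of a cubic form}
Let $p(x)=T(x,x,x)$ with $T$ symmetric. Define a commutative product on $\R n$ by $\scal{xy}z=T(x,y,z)$, and put $L(x)y=xy$. (The product in \cite{T} is six times ours.) The \emph{trace vector} $v=v(p)$ and the \emph{Killing operator} $\Kill$ are defined by
$$
\scal vx=\trace L(x),\qquad \scal{\Kill x}y=\trace L(x)L(y).
$$
In an orthonormal basis, $v=\sum e_i^2$ and $\Kill=\sum L(e_i)^2$. We have $\trace\Kill=\|p\|_B^2$ and $\Delta p=6\scal vx$, so $p$ is harmonic exactly when $v=0$.

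Banach's theorem \cite{B} says that the norm of the trilinear form $T$ equals $\|p\|_\infty$. Hence
\begin{equation}\label{banach}
|xy|\le|x||y|\qquad\text{if }p\in\Ball_n.
\end{equation}
If $V_{ij}=V_{ji}$ are vectors of a Euclidean space, the formula for the fourth moments of $\sigma$ gives
\begin{equation}\label{average}
\int_S\Bigl|\sum_{i,j}x_ix_jV_{ij}\Bigr|^2d\sigma=\frac{|\sum_iV_{ii}|^2+2\sum_{i,j}|V_{ij}|^2}{n(n+2)}.
\end{equation}
In particular, $n(n+2)\int_S|x^2|^2d\sigma=|v|^2+2\|p\|_B^2$.

\subsection{The maximum set}
\begin{lemma}\label{lem:max}
Let $p\in\Ball_n$ and $e,e'\in E(p)$. Let $y\perp e$ be a unit vector and $a=\scal{ey}y$. Then:
\begin{enumerate}
\item[(i)] $e^2=e$ and $-1\le a\le\frac12$;
\item[(ii)] $p(y)^2\le(1+a)^2(1-2a)$ if $a<\frac12$;
\item[(iii)] $\scal e{e'}\ge-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lagrange's rule gives $e^2=e$, and \eqref{banach} gives $a\ge-1$. The expansion $p(e\cos\varphi+y\sin\varphi)=1+3(a-\frac12)\varphi^2+O(\varphi^3)$ gives $a\le\frac12$.

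(ii) For every real $s$ we have $p(se\pm y)=s^3+3as\pm p(y)\le(1+s^2)^{3/2}$. For $s=a/\sqrt{1-2a}$ this reads $\pm p(y)\le(1+a)\sqrt{1-2a}$.

(iii) Put $t=\scal e{e'}$ and $z=e'-te$. Since $e$ and $e'$ are idempotents, $\scal{ez}z=t-t^2$. By \eqref{banach} this is at least $-|z|^2=t^2-1$. Thus $(1-t)(1+2t)\ge0$.
\end{proof}

Integrality enters through the inequality
\begin{equation}\label{integer}
\sum_iu_i(1-u_i)\ge(U-k)(k+1-U),\qquad u_i\in[0,1],\quad U=\sum_iu_i,\quad k\in\mathbb Z.
\end{equation}
To prove it, let $X$ be a sum of independent Bernoulli variables with means $u_i$, and take the expectation of $(X-k)(X-k-1)\ge0$.

\begin{lemma}\label{lem:killing}
Let $p\in\Ball_n$, $e\in E(p)$ and $t=\scal ve$. If $n=3d+\epsilon$ with $\epsilon\in\{0,1\}$, then
$$
\scal{\Kill e}e\le\frac{n+1}2-\epsilon t+t^2.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}, the eigenvalues of $L(e)$ on $e^\perp$ are $a_i=\frac32u_i-1$ with $u_i\in[0,1]$. Their sum is $t-1$, so $U=\frac23(n-2+t)$. Since $a_i^2=\frac12(1-a_i)-\frac94u_i(1-u_i)$,
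$$
\scal{\Kill e}e=1+\sum a_i^2=\frac{n+2-t}2-\frac94\sum u_i(1-u_i).
$$
Apply \eqref{integer} with $k=2d-2+\epsilon$. Its right side is $\frac29(1-t-2t^2)$ if $\epsilon=0$, and $\frac29(1+t-2t^2)$ if $\epsilon=1$.
\end{proof}

We also need bounds in an arbitrary direction.

\begin{lemma}\label{lem:operator}
Let $p\in\Ball_n$ and $\xi\in S$.
\begin{enumerate}
\item[(i)] There is $c\in\R{}$ with $|L(\xi)-cI|^2\le\frac34(n+1)$.
\item[(ii)] If $n=4$ and $r=\scal v\xi$, then $\scal{\Kill\xi}\xi\le3+(1-r)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\ge\lambda_1\ge\dots\ge\lambda_n\ge-1$ be the eigenvalues of $L(\xi)$.

(i) Put $c=-p(\xi)/6$. For a unit vector $y\perp\xi$, the mean of the values of $p$ at the two unit vectors $(\xi\pm\sqrt2\,y)/\sqrt3$ is $\frac2{\sqrt3}(\scal{\xi y}y-c)$. So the compression of $L(\xi)$ to $\xi^\perp$ has its spectrum in $[c-\frac{\sqrt3}2,c+\frac{\sqrt3}2]$. By interlacing, $(\lambda_i-c)^2\le\frac34$ for $1<i<n$, and
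$$
(\lambda_1-c)^2\le\max\{\tfrac34,(1-c)^2\},\qquad(\lambda_n-c)^2\le\max\{\tfrac34,(1+c)^2\}.
$$
As $|c|\le\frac16$, the last two bounds add up to at most $\frac34+\frac{49}{36}<\frac94$.

(ii) Use \eqref{integer} with $u_i=\frac12(1+\lambda_i)$ and $k=2$. It gives $\sum(1-\lambda_i^2)\ge r(2-r)$.
\end{proof}

\section{The Kolmogorov criterion with a penalty}\label{sec:kolm}

The constraint $v=0$ produces a Lagrange multiplier of unknown size. To control it, we drop the constraint and maximize
\begin{equation}\label{J}
J_{\alpha,\beta}(p)=\|p\|_B^2-\alpha|v(p)|-\beta|v(p)|^2,\qquad\alpha,\beta\ge0,
\end{equation}
over the compact convex set $\Ball_n$. Any upper bound for $J_{\alpha,\beta}$ is an upper bound for $\|p\|_B^2$ on the harmonic forms in $\Ball_n$.

\begin{proposition}\label{pro:kolm}
Let $p$ maximize $J_{\alpha,\beta}$ on $\Ball_n$, and put $r=|v|$. There are a unit vector $\xi$ with $v=r\xi$, a number $g$, and a finitely supported measure $\mu\ge0$ on $E(p)$ such that
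\begin{equation}\label{third}
\int\scal xe^3\,d\mu(e)=p(x)-\frac g2\,|x|^2\scal\xi x.
\end{equation}
Here $g=\alpha+2\beta r$ if $r>0$, and $0\le g\le\alpha$ if $r=0$. The moments $M=\int d\mu$, $m=\int e\,d\mu$ and $\Sigma=\int e\otimes e\,d\mu$ are
\begin{equation}\label{moments}
M=\|p\|_B^2-\frac{gr}2,\qquad m=\Bigl(r-\frac{n+2}6\,g\Bigr)\xi,\qquad
\Sigma=\Kill-\frac g3L(\xi)-\frac{gr}6\,\xi\otimes\xi.
\end{equation}
Moreover, $\trace(\Sigma L(x))=\scal mx$ for all $x$.
\end{proposition}

\begin{proof}
Put $\phi(v)=\alpha|v|+\beta|v|^2$. The concave function $q\mapsto2\scal pq_B-\phi(v(q))$ is at most $J_{\alpha,\beta}(q)+\|p\|_B^2$, with equality at $q=p$. So it too attains its maximum on $\Ball_n$ at $p$.

Let $\Theta$ denote the right side of \eqref{third}, so that $2\scal\Theta q_B=2\scal pq_B-\scal{g\xi}{v(q)}$. By the optimality condition of convex analysis \cite[Thms.~23.9 and~27.4]{R}, we can choose a subgradient $g\xi$ of $\phi$ at $v$ such that $p$ maximizes $\scal\Theta\cdot_B$ on $\Ball_n$. The subgradients of $\phi$ have the form stated in the proposition.

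The Bombieri product of $q$ with the cube $\scal\cdot e^3$ is $q(e)$. Hence the polar body of $\Ball_n$ is the convex hull of the cubes with $e\in S$. It follows that $\Theta=\int\scal\cdot e^3d\mu$ for a finitely supported $\mu\ge0$ on $S$ whose mass is
$$
\max_{q\in\Ball_n}\scal\Theta q_B=\scal\Theta p_B=\int p\,d\mu.
$$
Thus $\mu$ is supported on $E(p)$.

In coordinates, \eqref{third} says that the third moment tensor of $\mu$ is
$$
T_{ijk}-\frac g6(\xi_i\delta_{jk}+\xi_j\delta_{ik}+\xi_k\delta_{ij}).
$$
Contraction with $\delta_{jk}$ gives $m$. Contraction with $T_{ljk}$ gives $\Sigma$, because $e^2=e$ on $E(p)$. Finally, $M=\trace\Sigma$ and $\trace(\Sigma L(x))=\int\scal{e^2}x\,d\mu=\scal mx$.
\end{proof}

\section{An arithmetic gap above the Cartan bound}\label{sec:arith}

By \eqref{bombieri}, Theorem~B is the case $v=0$ of the following inequality.

\begin{theorem}\label{the:arith}
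If $n\not\equiv2\pmod3$, then $\|p\|_B^2\le\frac12n(n+1)+3|v|^2$ for all $p\in\Ball_n$.
\end{theorem}

\begin{proof}
Let $p$ maximize $J_{0,3}$. In Proposition~\ref{pro:kolm} we have $g=6r$, and therefore
$$
M=J_{0,3}(p),\qquad m=-(n+1)v,\qquad\Sigma=\Kill-2L(v)-v\otimes v.
$$
For $e\in E(p)$, Lemma~\ref{lem:killing} gives $\scal{\Sigma e}e\le\frac{n+1}2-(2+\epsilon)\scal ve$. Integration against $\mu$ yields
$$
|\Sigma|^2\le\frac{n+1}2M+3(n+1)r^2.
$$
Suppose that $\nu:=M/n>\frac{n+1}2$. Then
$$
|\Sigma-\nu I|^2=|\Sigma|^2-\nu M<3(n+1)r^2.
$$
Take $c$ from Lemma~\ref{lem:operator}(i). Since $\Sigma-\nu I$ is traceless,
$$
\trace\bigl((\Sigma-\nu I)(L(\xi)-cI)\bigr)=\scal m\xi-\nu r=-(n+1+\nu)r.
$$
The Cauchy--Schwarz inequality now gives
$$
\tfrac94(n+1)^2r^2\le(n+1+\nu)^2r^2\le\tfrac34(n+1)\,|\Sigma-\nu I|^2<\tfrac94(n+1)^2r^2,
$$
a contradiction. Hence $M\le\frac12n(n+1)$.
\end{proof}

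\section{Cubics with seven maximum points}\label{sec:seven}

\subsection{Sections of Cartan's cubic}
Identify $\R5$ with the traceless real symmetric $3\times3$ matrices, with inner product $\frac16\trace XY$. Cartan's cubic is $C(X)=\frac12\det X=\frac16\trace X^3$. The square of $X$ in its algebra is the traceless part of the matrix square. The identity $\trace X^4=\frac12(\trace X^2)^2$ then gives $|x^2|=|x|^2$.

The group $SO(3)$ acts irreducibly on $\R5$ and preserves $C$. So $v(C)=0$ and the Killing operator is scalar. By \eqref{average}, $\|C\|_B^2=\frac{35}2$ and $\Kill=\frac72I$.

Let $p$ be the restriction of $C$ to $\xi^\perp$, where $\xi$ is a unit vector. Its trace vector is the projection of $-\xi^2$ to $\xi^\perp$. Removing the coefficients that involve $\xi$, we find
\begin{equation}\label{section}
\|p\|_B^2=\tfrac{35}2-3\scal{\Kill\xi}\xi+3|\xi^2|^2-C(\xi)^2=10-C(\xi)^2,\qquad|v(p)|^2=1-C(\xi)^2.
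\end{equation}
Thus $p$ is harmonic exactly when $C(\xi)=\pm1$, that is, when $\pm\xi$ is conjugate to $\diag(2,-1,-1)$. In particular, all harmonic hyperplane sections of $C$ are orthogonally equivalent.

\begin{theorem}\label{the:seven}
Let $p\in\Ball_4$, and suppose that $E(p)$ has at least seven points. Then
$$
\|p\|_B^2\le9+\min\{1,|v|^2\}.
$$
If $v=0$ and $\|p\|_B^2=9$, then $p$ is orthogonally equivalent to a hyperplane section of $C$.
\end{theorem}

This follows from \eqref{section} and the next two lemmas.

\subsection{Maximum sets containing a circle}
\begin{lemma}\label{lem:circle}
If $p\in\Ball_4$ and $E(p)$ contains a circle, then $\|p\|_B^2\le\min\{10,\frac{17}2+\frac32|v|^2\}$.
\end{lemma}

\begin{proof}
Since $p$ is odd, the circle is not a great circle. In a suitable orthonormal basis $e_0,\dots,e_3$ it consists of the points $he_0+z$ with $z\in\Pi=\operatorname{span}(e_1,e_2)$ and $|z|^2=1-h^2$, where $0<h<1$.

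Separate the odd and even parts in $z$ of the equation $(he_0+z)^2=he_0+z$. We obtain $e_0z=z/(2h)$ and $z^2=|z|^2\zeta$ for all $z\in\Pi$, where $(1-h^2)\zeta=he_0-h^2e_0^2$. The first relation gives $e_0^2\perp\Pi$, so $\zeta\perp\Pi$. Also $|\zeta|\le1$ by \eqref{banach}. After a rotation of $\Pi$,
$$
p(y+z)=p_0(y)+3|z|^2\scal\zeta y+3b\,y_3^2z_1,\qquad y\in\Pi^\perp,\ z\in\Pi,
$$
where $p_0$ is a binary cubic and $b\in\R{}$. Hence
$$
\|p\|_B^2=\|p_0\|_B^2+6|\zeta|^2+3b^2.
$$
Inequality \eqref{aku} on the hyperplane $z_2=0$ reads $\|p_0\|_B^2+3|\zeta|^2+3b^2\le7$. So $\|p\|_B^2\le10$.

For the second bound, let $v_0\in\Pi^\perp$ be the trace vector of $p_0$, and put $s=|v_0+2\zeta|$. Then $|v|^2=s^2+b^2$ and $|v_0|^2\ge(s-2|\zeta|)^2$. Averaging $|y^2|^2\le1$ over the unit circle of $\Pi^\perp$ by \eqref{average}, we get $|v_0|^2+2\|p_0\|_B^2+3b^2\le8$. Therefore
\begin{align*}
\|p\|_B^2&\le4-\tfrac12|v_0|^2+6|\zeta|^2+\tfrac32b^2\le4+4|\zeta|^2+2s|\zeta|-\tfrac12s^2+\tfrac32b^2\\
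&\le8+2s-2s^2+\tfrac32|v|^2\le\tfrac{17}2+\tfrac32|v|^2.\qedhere
\end{align*}
\end{proof}

\subsection{Maximum sets in general position}
\begin{lemma}\label{lem:general}
Let $p\in\Ball_4$. If $E(p)$ has at least seven points and contains no circle, then $p$ is orthogonally equivalent to a hyperplane section of $C$.
\end{lemma}

\begin{proof}
Consider the cubic form
$$
F(w,x)=w^3-3w|x|^2+2p(x)\qquad\text{on }\R{}\times\R4.
$$
For $e\in E(p)$ it is singular at $(1,e)$, that is, its gradient vanishes there. For $x\in S$ we have $F(1,x)=2(p(x)-1)$. Note that a cubic form which is singular at all basis vectors contains only squarefree monomials.

\emph{General position.} We claim that any five of the vectors $(1,e)$, $e\in E(p)$, are linearly independent. If four were dependent, the four points would lie on a circle. On this circle $1-p$ would be a trigonometric polynomial of degree at most $3$ with four double zeros. It would vanish identically, contrary to the hypothesis.

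If five were dependent, we could choose coordinates on their span in which they are multiples of the four basis vectors and of $(1,1,1,1)$. On this span $F=\sum_lc_l\prod_{i\ne l}y_i$. Singularity at $(1,1,1,1)$ gives $\sum_{l\ne i}c_l=0$ for each $i$, so all $c_l$ vanish. Then $E(p)$ contains a $2$-sphere, which is again excluded.

\emph{Uniqueness.} Choose seven of these vectors. In suitable coordinates $y_1,\dots,y_5$ they are multiples of the five basis vectors, of $\mathbf1=(1,\dots,1)$, and of $(1/a_1,\dots,1/a_5)$, with distinct non-zero $a_i$. A cubic form that is singular at the first five can be written as
$$
y_1\cdots y_5\;q(1/y_1,\dots,1/y_5),\qquad q(z)=\sum_{i<j}c_{ij}z_iz_j.
$$
It is singular at the last two exactly when $\mathbf1$ and $a=(a_1,\dots,a_5)$ lie in the kernel of $q$. In that case $q$ descends to the three-dimensional space $\R5/\operatorname{span}(\mathbf1,a)$. It vanishes at the images of the five basis vectors, any three of which are independent. There is only one conic through five such points. So the cubic form is unique up to a factor.

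\emph{A determinant.} Put $\psi_i=(1,a_i,a_i^2)^T$, $\omega_i=\prod_{j\ne i}(a_i-a_j)^{-1}$, and
$$
H(y)=\sum_i\omega_iy_i\,\psi_i\psi_i^T.
$$
Lagrange interpolation gives $\sum_i\omega_ia_i^k=0$ for $0\le k\le3$. Hence $H$ has rank at most one at each of the seven vectors, and $\det H$ is singular there. Also $\det H(1,1,1,0,0)\ne0$. By uniqueness, $F=\det H$ after rescaling $H$.

\emph{Definiteness.} Return to the coordinates $(w,x)$. Since $\det H(1,0)=1$, a congruence preserving the determinant reduces $H(1,0)$ to $D=I$ or $D=\diag(1,-1,-1)$. Put $X=X(x)=DH(0,x)$. Then $F=\det(wI+X)$, which means that
$$
\trace X=0,\qquad\trace X^2=6|x|^2,\qquad\det X=2p(x).
$$
If $D\ne I$, choose $x\ne0$ with $X_{11}=X_{22}=X_{23}=0$. Then $\trace X^2=-2X_{12}^2-2X_{13}^2\le0$, which is impossible. So $D=I$, the map $x\mapsto X(x)$ is an isometric embedding of $\R4$ into $\R5$, and $p(x)=C(X(x))$.
\end{proof}

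\section{The global minimizers in dimensions three and four}\label{sec:low}

The cubics $3\sqrt3\,x_1x_2x_3$ and $\frac{3\sqrt3}2\re(zw^2)$ are harmonic and have uniform norm $1$. Their squared Bombieri norms are $\frac92$ and $9$. By \eqref{bombieri}, parts (i) and (ii) of Theorem~A say that these are the largest values on the harmonic forms in $\Ball_3$ and $\Ball_4$, and that each is attained on a single orbit of the orthogonal group.

\subsection{Dimension three}
\begin{proof}[Proof of Theorem A(i)]
Let $p$ be harmonic with $\|p\|_\infty=1$, and let $e\in E(p)$. By Lemma~\ref{lem:max}, the eigenvalues of $L(e)$ on $e^\perp$ are $-\frac12\pm t$ with $0\le t\le\frac12$. The restriction of $p$ to $e^\perp$ is harmonic. So in a suitable polar angle $\varphi$ on the unit circle of $e^\perp$,
$$
\scal{ey}y=-\tfrac12-t\cos2\varphi,\qquad p(y)=\rho\cos3(\varphi-\varphi_0),\qquad\rho\ge0.
$$
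In these terms $\|p\|_B^2=\frac52+6t^2+4\rho^2$.

There is a point with $|\varphi|\le\frac\pi6$ and $|p(y)|=\rho$. At this point $\scal{ey}y\le-\frac{1+t}2$. The function $(1+a)^2(1-2a)$ increases on $[-1,0]$, so Lemma~\ref{lem:max}(ii) gives $4\rho^2\le(1-t)^2(2+t)$. Hence
$$
\|p\|_B^2\le\tfrac92-t(3-6t-t^2).
$$
At $\varphi=0$, inequality \eqref{banach} gives $|y^2|^2=(\frac12+t)^2+\rho^2\le1$. Hence also
$$
\|p\|_B^2\le\tfrac92+(1-4t+2t^2).
$$
Use the first bound for $t\le\frac13$ and the second for $t\ge\frac13$. We get $\|p\|_B^2\le\frac92$, with equality only if $t=0$ and $\rho^2=\frac12$. These values determine $p$ up to an orthogonal transformation.
\end{proof}

\subsection{Counting maximum points}
To apply Theorem~\ref{the:seven}, we must exclude measures with few atoms.

\begin{lemma}\label{lem:six}
In Proposition~\ref{pro:kolm}, let $n=4$ and $\rho=g-r$. If $\mu$ has at most six atoms, then for every real $c$,
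\begin{equation}\label{six}
\tfrac14(1-2c-c^2)M^2\le M+\tfrac12g\rho+(\tfrac12-2c)|\Sigma|^2-c(1-c)\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial
$$
G(t)=(t+\tfrac12)(t-c)^2=t^3+(\tfrac12-2c)t^2-c(1-c)t+\tfrac12c^2
$$
is non-negative for $t\ge-\frac12$. Let $\mu_k$ be the masses of the atoms. By Lemma~\ref{lem:max}(iii),
$$
\iint G(\scal e{e'})\,d\mu\,d\mu\ge G(1)\sum_k\mu_k^2\ge\tfrac32(1-c)^2\cdot\tfrac16M^2.
$$
Here $m=-\rho\xi$. By \eqref{third}, the double integrals of $\scal e{e'}^j$ for $j=3,2,1,0$ are $M+\frac12g\rho$, $|\Sigma|^2$, $\rho^2$ and $M^2$. Substituting them gives \eqref{six}.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
Let $p$ maximize $J_{0,0}$ on $\Ball_4$. Then $g=0$, and $M=\|p\|_B^2\ge10$ by \eqref{section} with $C(\xi)=0$. If $\mu$ had at most six atoms, \eqref{six} with $c=\frac14$ would give $\frac7{64}M^2\le M$, hence $M<10$. So Theorem~\ref{the:seven} applies, and $\|p\|_B^2=10$.
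\end{proof}

\subsection{The Lawson cubic}
For the harmonic problem, the penalty must be at least $|v|^2$ when $|v|\le1$, in view of \eqref{section}. At the same time $g$ must be small enough for Lemma~\ref{lem:six} to be effective. The following choice meets both requirements.

\begin{proposition}\label{pro:count}
If $p$ maximizes $J=J_{2/3,\,1/3}$ on $\Ball_4$, then $E(p)$ has at least seven points.
\end{proposition}

\begin{proof}
Suppose not, and use the notation of Lemma~\ref{lem:six}. Comparison with the Lawson cubic gives $J(p)\ge9$. Hence $r\le1$ by Theorem~A(iii), and \eqref{moments} gives
\begin{equation}\label{mass}
M=J(p)+\frac r3\ge9+\frac r3.
\end{equation}
Let $e\in E(p)$ and $s=\scal\xi e$. By \eqref{moments} and Lemma~\ref{lem:killing},
$$
\scal{\Sigma e}e\le\frac52-\Bigl(r+\frac g3\Bigr)s+\Bigl(r^2-\frac{gr}6\Bigr)s^2.
$$
Integration against $\mu$ bounds $|\Sigma|^2$. We insert this bound into \eqref{six}. With $\tau=\scal{\Sigma\xi}\xi\ge0$, the result for $c\le\frac14$ is
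\begin{equation}\label{master}
\begin{split}
\tfrac14(1-2c-c^2)M^2-(\tfrac94-5c)M\le{}&\tfrac12g\rho-c(1-c)\rho^2\\
&+(\tfrac12-2c)\Bigl[\Bigl(r+\frac g3\Bigr)\rho+\Bigl(r^2-\frac{gr}6\Bigr)\tau\Bigr].
\end{split}
\end{equation}
We use $c=\frac16$ and $c=\frac15$. The left sides are then $\frac{23}{144}M^2-\frac{17}{12}M$ and $\frac7{50}M^2-\frac54M$. Both increase for $M\ge9$, so by \eqref{mass} we may replace $M$ by $9+\frac r3$.

\emph{The case $r=0$.} Here $\rho=g\le\frac23$. For $c=\frac16$, \eqref{master} gives $\frac3{16}\le\frac5{12}g^2\le\frac5{27}$, which is false.

\emph{The case $0<r\le1$.} Here
$$
g=\tfrac23(1+r),\qquad\rho=\tfrac13(2-r),\qquad r^2-\tfrac16gr=\tfrac19r(8r-1).
$$
Multiply \eqref{master} by $1296$ for $c=\frac16$, and by $2700$ for $c=\frac15$. This gives
\begin{align}
243+630r+23r^2&\le240+384r-252r^2+24r(8r-1)\tau,\label{first}\\
243+1143r+42r^2&\le448+692r-458r^2+30r(8r-1)\tau.\label{second}
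\end{align}
By \eqref{moments}, Lemma~\ref{lem:operator}(ii) and $p(\xi)\ge-1$,
\begin{equation}\label{tau}
\tau\le3+(1-r)^2+\tfrac19(1+r)(2-r)\le\tfrac{13}4+(1-r)^2.
\end{equation}

Inequality \eqref{first} forces $r>\frac18$. By the inequality of arithmetic and geometric means, $(8r-1)(4-4r)^2\le(\frac73)^3<16$, so $(8r-1)(1-r)^2<1$. Now \eqref{first} and \eqref{tau} imply
$$
3+246r+275r^2\le78r(8r-1)+24r.
$$
Hence $r>\frac{300}{349}>\frac56$. Then $\tau<\frac{10}3$ by \eqref{tau}, and \eqref{second} gives
$$
300r^2-551r+205\ge0.
$$
This convex polynomial is negative at $r=\frac56$ and at $r=1$, hence on the whole interval between them. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
For all $r\ge0$ we have $\min\{1,r^2\}\le\frac23r+\frac13r^2$. So Proposition~\ref{pro:count} and Theorem~\ref{the:seven} give $\max_{\Ball_4}J=9$. In particular, $\|p\|_B^2\le9$ for every harmonic $p\in\Ball_4$.

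If equality holds, then $p$ maximizes $J$. By the same two results, $p$ is orthogonally equivalent to a harmonic hyperplane section of $C$. These sections form a single orbit. The normalized Lawson cubic attains equality, so it lies in that orbit.
\end{proof}

\section{A uniform gap in high dimensions}\label{sec:uniform}

Suppose that the Cartan bound is almost attained in a high dimension. We show that the expression
$$
\Jac(x,y,z)=x(yz)+y(zx)+z(xy)
$$
is then small on random vectors, while products of random vectors are not. This conflicts with the following theorem. Recall that an algebra $A$ is \emph{solvable} if the sequence $A^{(0)}=A$, $A^{(k+1)}=A^{(k)}A^{(k)}$ reaches zero.

\begin{theorem}[Zel'manov \cite{Z}]\label{the:zel}
Every Jordan nil algebra of bounded index over a field of characteristic zero is solvable.
\end{theorem}

We need only the case of index three. For this case an explicit identity of degree nine is also known, see \cite[Sec.~1]{Zu}. In what follows, a \emph{monomial} is a product of distinct variables with some bracketing.

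\begin{lemma}\label{lem:identity}
In the free commutative real algebra there is an identity $f_0=\sum_{j=1}^N\gamma_jh_j$ with the following properties. The element $f_0$ is a monomial, and $\gamma_j\in\R{}$. Each $h_j$ has the form $(\cdots(\Jac(f_1,f_2,f_3)f_4)\cdots)f_l$, where $l\ge3$ and $f_1,\dots,f_l$ are monomials in disjoint sets of variables.
\end{lemma}

\begin{proof}
Take the free commutative algebra on countably many variables, and divide by the ideal generated by all values of $\Jac$. The quotient satisfies $xx^2=0$ and $L(x^2)=-2L(x)^2$. In particular $L(x^2)$ commutes with $L(x)$, so the quotient is a Jordan nil algebra of index three. By Theorem~\ref{the:zel}, for some $k$ the balanced product $f_0$ of $2^k$ distinct variables lies in the ideal. Expand $f_0$ in terms of the generators of the ideal and take the multilinear component.
\end{proof}

\begin{proof}[Proof of Theorem C]
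By the equality statement in \eqref{cartan}, it suffices to prove that $\liminf\kappa_n/(n+4)>\frac13$. Suppose otherwise. Then along a sequence $n\to\infty$ there are harmonic cubics $p$ with $\|p\|_\infty=1$ and
$$
\varepsilon:=1-\frac{2\|p\|_B^2}{n(n+2)}=1-\frac{n+4}{3R(p)}\longrightarrow0.
$$

\emph{The eikonal defect.} Put $Q(x)=|x|^4-|x^2|^2$. By \eqref{banach} and \eqref{average}, $0\le Q\le1$ on $S$ and $\int Q\,d\sigma=\varepsilon$. Let
$$
W(x)=\tfrac14D^2Q(x)=|x|^2I+2x\otimes x-2L(x)^2-L(x^2).
$$
For $x,y\in S$ and $s>0$,
$$
0\le Q(x+sy)+Q(x-sy)\le2Q(x)+4s^2\scal{W(x)y}y+2s^4.
$$
Optimizing over $s$ gives $W(x)\ge-\sqrt{Q(x)}\,I$. The operator norm of $W(x)$ is at most $6$, and $\int\trace W\,d\sigma=(n+2)\varepsilon$. Therefore
$$
\int|W|^2d\sigma\le6\int\|W\|_1\,d\sigma\le6(n+2)\varepsilon+12n\sqrt\varepsilon=o(n).
$$
The same estimate $o(n)$ holds for $2x\otimes x-W(x)=\sum x_ix_jV_{ij}$. Here $V_{ij}z=\Jac(e_i,e_j,z)-\delta_{ij}z$ and $\sum V_{ii}=2\Kill-nI$. By \eqref{average}, both $\sum|V_{ij}|^2$ and $|2\Kill-nI|^2$ are $o(n^3)$. It follows that
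\begin{equation}\label{small}
\sum_{i,j,k}|\Jac(e_i,e_j,e_k)|^2=o(n^3),\qquad\bigl\|\tfrac1n\Kill-\tfrac12I\bigr\|_1=o(n).
\end{equation}

\emph{Random products.} Substitute independent vectors with law $\sigma$ for the variables. For a fixed monomial $f$ put $C_f=n\,\mathbb E(f\otimes f)$. We claim that
\begin{equation}\label{cov}
0\le C_f\le I,\qquad\|C_f-2^{1-\deg f}I\|_1=o(n).
\end{equation}
In degree one, $C_f=I$. If $f=f_1f_2$, then independence gives $C_f=\Psi(C_{f_1},C_{f_2})$, where $\Psi$ is the symmetric bilinear map on symmetric matrices defined by
$$
\scal{\Psi(A,B)z}z=\tfrac1n\trace\bigl(AL(z)BL(z)\bigr).
$$
We have $\Psi(A,B)\ge0$ for $A,B\ge0$, and $\Psi(I,I)=\frac1n\Kill\le I$ by \eqref{banach}. The first part of \eqref{cov} follows by induction.

If $A\ge0$ and $0\le B\le I$, then $\trace\Psi(A,B)\le\frac1n\trace(A\Kill)\le\trace A$. Splitting into positive and negative parts, we get $\|\Psi(A,B)\|_1\le\|A\|_1$ for every symmetric $A$. With $b_i=2^{1-\deg f_i}$ this gives
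$$
\|C_f-\tfrac1nb_1b_2\Kill\|_1\le\|C_{f_1}-b_1I\|_1+\|C_{f_2}-b_2I\|_1.
$$
The second part of \eqref{cov} now follows by induction from \eqref{small}.

\emph{The contradiction.} Let $f_1,f_2,f_3$ be monomials in disjoint sets of variables. Since $C_{f_1}\otimes C_{f_2}\otimes C_{f_3}\le I$,
$$
\mathbb E|\Jac(f_1,f_2,f_3)|^2\le n^{-3}\sum_{i,j,k}|\Jac(e_i,e_j,e_k)|^2\longrightarrow0.
$$
By \eqref{banach}, multiplication by a monomial does not increase length. Hence $\mathbb E|h_j|^2\to0$ for each term in Lemma~\ref{lem:identity}. The identity in that lemma does not depend on $n$, so $\mathbb E|f_0|^2\to0$. But \eqref{cov} gives $\mathbb E|f_0|^2=\frac1n\trace C_{f_0}\to2^{1-\deg f_0}>0$.
\end{proof}

\section{Concluding remarks}\label{sec:open}

In each of the seven dimensions where $\kappa_n$ is known, the minimizer is a Hsiang cubic. Tkachev asks whether this holds for every $n$. It does not.

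\begin{remark}
By the classification recalled in \cite[Secs.~2 and~9]{T}, the dimension of an exceptional Hsiang algebra is congruent to $0$ or $2$ modulo $3$. So a Hsiang cubic on $\R{10}$ is polar. By the Hurwitz--Radon bound its type is $(2,8)$, and hence $R=\frac{70}9$. On the other hand, Cartan's cubic on $\R8$ has $\|p\|_B^2=40\|p\|_\infty^2$. Regarded as a harmonic cubic on $\R{10}$, it has $R=7<\frac{70}9$ by \eqref{bombieri}.
\end{remark}

Table~\ref{tab} suggests that the analogues of the Lawson cubic are still extremal.

\begin{problem}
Is $\kappa_n=\frac{n(n+4)}{3(n-1)}$ for $n=7,13,25$?
\end{problem}

This amounts to lowering the bound of Theorem~\ref{the:arith} by exactly $1$ when $v=0$. For $n=4$ we achieved this through Theorem~\ref{the:seven}, for which we have no substitute in higher dimensions.

\begin{problem}
Does $\kappa_n/n$ converge, and if so, to what limit?
\end{problem}

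The sequence is bounded, and by Theorem~C all its limit points are larger than $\frac13$.

\end{document}
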